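\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\girth}{girth}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cen}{\mathsf{c}}
\newcommand{\rnd}{\mathsf{r}}
\newcommand{\dd}{\mathsf{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Average distance in typical regular graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eskenazis, Mendel and Naor proved that $O(n)$ deterministically chosen distance
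queries determine, up to a universal constant factor, the average distance among
any $n$ points of a typical regular graph. We give a short combinatorial proof,
as they asked. It uses no $\mathrm{CAT}(0)$ geometry, no nonlinear martingales
and no extrapolation. The main step rounds a probability measure on a graph of
large girth to a vertex by taking the center of a subset of a tree. We also give
a one-page proof of their optimal lower bound for general metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Indyk~\cite{Ind} showed that $O(n)$ randomly chosen distances suffice to estimate
the average distance\footnote{We write $[n]=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$.
The notation $a\asymp b$ means that $a$ and $b$ agree up to positive universal
constant factors. Running times count operations on words of logarithmic length.}
\begin{equation}\label{eq:avg}
\frac1{n^2}\sum_{i,j\in[n]}d_{\mathcal M}(x_i,x_j)
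\end{equation}
among $n$ points of a metric space $\mathcal M$. Deterministic algorithms were
taken up by Barhum, Goldreich and Shraibman~\cite{BGS}. For every integer
$k\ge2$ they achieved approximation factor $2k$ with $O(kn^{1+1/k})$ queries, and
they observed that in Hilbert space the $O(n)$ edges of an expander give a
constant factor. Mendel and Naor~\cite{MN15} asked for the same performance on
every subset of a typical regular graph, and obtained it for squared distances.
The case of the distances themselves is the main theorem of Eskenazis, Mendel and
Naor~\cite[Theorem~1.6]{EMN}. Below, $d_H$ is the shortest-path metric on the
vertex set $V_H$ of a connected graph $H$.

\begin{theorem}\label{thm:main}
For $d\ge3$ and $dN$ even, let $\mathcal G_{N,d}$ be the set of isomorphism
classes of $d$-regular graphs on $N$ vertices. There are sets
$\cF_{N,d}\subseteq\mathcal G_{N,d}$ of connected graphs, with
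$|\cF_{N,d}|/|\mathcal G_{N,d}|\to1$ as $N\to\infty$ for each $d$, and a
deterministic algorithm with the following property. On input $n\ge2$ it outputs,
in time $O(n)$, pairs $\{a_1,b_1\},\dots,\{a_m,b_m\}\subseteq[n]$ with $m=O(n)$
such that for all $N,d$, all $H\in\cF_{N,d}$ and all $x_1,\dots,x_n\in V_H$,
\[
\frac1m\sum_{s=1}^m d_H(x_{a_s},x_{b_s})\asymp
\frac1{n^2}\sum_{i,j\in[n]}d_H(x_i,x_j).
\]
\end{theorem}

The proof in~\cite{EMN} extends that of~\cite{MN15}. It covers the Euclidean cone
over a random graph by a part that embeds into $L_1$ and a part that embeds into
a $\mathrm{CAT}(0)$ space. It then applies a spectral calculus derived from
nonlinear martingales, and reaches the first power by embedding metric transforms
into products of cones. One can also descend from squares to first powers by the
extrapolation theorem of Altschuler, Dodos, Tikhomirov and Tyros~\cite{ADTT2},
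but this takes the main theorem of~\cite{MN15} as input. The same
authors~\cite{ADTT1} have a combinatorial proof of a version of
Theorem~\ref{thm:main} in which the pairs are the edges of a random graph. (One
property of random graphs used there, long-range expansion, has since been
established for Ramanujan graphs~\cite{Alt}.)

Question~1.9 of~\cite{EMN} asks for a combinatorial proof of
Theorem~\ref{thm:main}. We give one. Its only external inputs are one classical
expander and three classical facts about random regular graphs, all stated where
they are used.

Let $G$ be a regular multigraph with vertex set $V$, and let $X_0,X_1,\dots$ be
the random walk on $G$ started at a uniform vertex. For a map $f$ from $V$ to a
space with metric $\rho$, put
\[
\En_s(f;\rho)=\E\,\rho\big(f(X_0),f(X_s)\big),\qquad
\En_\infty(f;\rho)=\frac1{|V|^2}\sum_{u,v\in V}\rho\big(f(u),f(v)\big).
\]
The triangle inequality gives $\En_2\le2\En_1$ and $\En_1\le2\En_\infty$. We
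deduce Theorem~\ref{thm:main} from the following reverse inequality, which
involves no random graphs.

\begin{theorem}\label{thm:girth}
There are universal constants $C,D\ge2$ and $11$-regular multigraphs
$G_0,G_1,\dots$, where $G_j$ has $D^j$ vertices and is computable in time
$O(D^j)$, with the following property. If $H$ is a finite connected graph and
$0<R\le\girth(H)$, then every map $f$ from the vertices of $G_j$ to $V_H$
satisfies
\[
\En_\infty\big(f;\min\{d_H,R\}\big)\le C\,\En_1\big(f;\min\{d_H,R\}\big).
\]
\end{theorem}

Our constants are enormous, and we have not tried to reduce them. The theorem
of~\cite{EMN} on metric transforms of $\mathrm{CAT}(0)$ spaces, which has other
applications there, is neither used nor reproved. In the last section, which is
independent of the others, we shorten the proof of the lower
bound~\cite[Theorem~1.3]{EMN} that complements Theorem~\ref{thm:main}.

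\begin{theorem}\label{thm:lower}
Fix $k\in\mathbb N$ and $\alpha\ge1$. Suppose that a deterministic, possibly
adaptive, algorithm makes $o(n^{1+1/k})$ distance queries to any $n$ points of
any metric space and outputs a number between~\eqref{eq:avg} and $\alpha$
times~\eqref{eq:avg}. Then $\alpha\ge2(k+1)$.
\end{theorem}

\subsection{Overview of the proof and its sources}
The graphs $G_j$ are built by alternately taking a power and reducing the degree.
This scheme is due to Reingold, Vadhan and Wigderson~\cite{RVW}, and was brought
to metric spaces in~\cite{MN14,MN15}. Reducing the degree loses a constant
factor, and the difficulty is to show that taking a power regains it.

To do so, replace $f(v)$ by the law $\mu_v$ of the value of $f$ at the end of a
random walk from $v$. A graph of large girth is Euclidean on sets of bounded
size, after a change of metric (Lemma~\ref{lem:local}). This suffices to define a
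distance between such measures, and a telescoping sum shows that $\mu_v$ varies
slowly with $v$. It remains to return from measures to vertices. We collect the
vertices that are nearly closest to $\mu_v$ and take their center. Nested subsets
of a tree with similar diameters have nearby centers, so a random choice of the
meaning of ``nearly'' makes this rule stable (Lemma~\ref{lem:round}). This
rounding lemma replaces the analytic machinery of~\cite{MN15,EMN}. Finally, we
turn a random regular graph into a graph of large girth by deleting a random edge
from each short cycle.

Smoothing a map along a random walk is the idea of metric Markov
cotype~\cite{Ball,MN13}, and it also underlies Dinur's gap
amplification~\cite{Din}. Local embeddings of sparse graphs go back
to~\cite{ALNRRV,CMM}. The kernel in Lemma~\ref{lem:local} is known to be positive
definite on $\ell_1^\kappa$~\cite{BX,Zas} and has been used on trees
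in~\cite{AMR}; we include a proof. Lemma~\ref{lem:round} is a random retraction
in the spirit of~\cite{LN}, and an inequality of the same shape, for a cubic map
on cut coordinates of $\ell_1$, appears in~\cite{OAI}. Deleting a random edge of
a cycle is Karp's trick~\cite{Karp}, which is also an ingredient of the $L_1$
embedding in~\cite{MN15}. The passage from the sizes $D^j$ to all $n$
follows~\cite[\S2]{MN15}.

\section{Local embeddings and rounding in graphs of large girth}\label{sec:round}

Throughout this section $D$ is a positive integer, $\kappa=3D$, $L>0$, and $H$ is
a finite connected graph with $\girth(H)\ge\kappa^3L$. Define
\begin{equation}\label{eq:rho}
\rho(x,y)=1-\Big(1-\frac{d_H(x,y)}{2\kappa L}\Big)_+^{2\kappa}
\qquad(x,y\in V_H).
\end{equation}
This is a concave nondecreasing function of $d_H$ that vanishes only at $0$, so
it is a metric. Since $1-2\kappa s\le(1-s)_+^{2\kappa}\le e^{-2\kappa s}$ for
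$s\ge0$,
\begin{equation}\label{eq:compare}
\tfrac12\min\{d_H/L,1\}\le\rho\le\min\{d_H/L,1\}.
\end{equation}

\begin{lemma}\label{lem:local}
If $S\subseteq V_H$ and $|S|\le\kappa$, then $(S,\sqrt\rho)$ embeds isometrically
into Hilbert space.
\end{lemma}

\begin{proof}
Put $M=2\kappa L$. Join every two points of $S$ at distance at most $M$ by a
shortest path. These paths have at most $\binom\kappa2M<\girth(H)$ edges in
total, so together with $S$ they form a forest. On $S$, the path metric of the
forest agrees with $d_H$ after truncation at $M$. In each component, the subtree
spanned by the points of $S$ arises from one vertex by successively attaching at
most $\kappa$ paths. Drawing each path in its own coordinate direction embeds
this subtree isometrically into $\ell_1^\kappa$. Placing different components far
apart, we obtain $\xi:S\to\R^\kappa$ with
\[
\min\{\|\xi(x)-\xi(y)\|_1,M\}=\min\{d_H(x,y),M\}.
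\]

Let $\Sigma_T=\{u\in[0,\infty)^\kappa:\sum_iu_i\le T\}$. Let
$\phi_x\in L_2(\Sigma_M\times\R^\kappa)$ be the indicator of the set of $(u,p)$
such that $p$ lies in the box $\xi(x)+\prod_i[0,u_i]$. Write
$\theta_i=|\xi(x)_i-\xi(y)_i|$ and $T=(M-\sum_i\theta_i)_+$. Translating and then
rescaling $u$ gives
\[
\langle\phi_x,\phi_y\rangle=\int_{\Sigma_M}\prod_i(u_i-\theta_i)_+\,du
=\int_{\Sigma_T}\prod_iu_i\,du=c\,(T/M)^{2\kappa}=c\,\big(1-\rho(x,y)\big),
\]
where $c=\int_{\Sigma_M}\prod_iu_i\,du$. Hence
$\|\phi_x-\phi_y\|^2=2c\,\rho(x,y)$.
\end{proof}

Let $\cP$ be the set of probability measures on $V_H$ with at most $D$ atoms. We
identify a vertex with its point mass. For $\mu,\nu\in\cP$ write
$\rho(\mu,\nu)=\sum_{x,y}\mu(x)\nu(y)\rho(x,y)$ and
\begin{equation}\label{eq:norm}
\|\mu-\nu\|^2=\rho(\mu,\nu)-\tfrac12\rho(\mu,\mu)-\tfrac12\rho(\nu,\nu).
\end{equation}
Any three members of $\cP$ are supported on a set to which Lemma~\ref{lem:local}
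applies, and in the resulting embedding~\eqref{eq:norm} is the squared distance
between the means of $\mu$ and $\nu$. So~\eqref{eq:norm} is nonnegative and
$\|\mu-\nu\|$ is a pseudometric on $\cP$. For vertices,
$\|x-y\|^2=\rho(x,y)$.

For $A\subseteq V_H$ put $\omega(A)=\min\{\diam(A)/L,1\}$, where the diameter
refers to $d_H$ and $\omega(\emptyset)=0$.

\begin{lemma}\label{lem:center}
There is a random map $\cen$ from nonempty subsets of $V_H$ to $V_H$ such that
$\cen(\{x\})=x$ and
\[
\E\,\rho\big(\cen(A),\cen(B)\big)\le2\big(\omega(B)-\omega(A)\big)
\qquad\text{whenever }\emptyset\ne A\subseteq B.
\]
\end{lemma}

\begin{proof}
View edges as unit intervals and orient them arbitrarily. For each nonempty $A$
with $\diam A<L$, choose $a,a'\in A$ at maximal distance, and let $m_A$ be the
midpoint of a shortest path between them. Let $z_A=m_A$ if this point is a
vertex, and otherwise let $z_A$ be the head of the edge containing it.

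Suppose that $A\subseteq B$ and $\diam B<L$. A shortest-path tree from one point
of $B$ to the others has depth less than $L$. Since $\girth(H)>4L$, every path in
this tree is the unique shortest path in $H$ between its ends. For any point $z$
of the tree, the path from $z$ to one of $a,a'$ passes through $m_A$, so
\[
\max\{d_H(z,a),d_H(z,a')\}=d_H(z,m_A)+\tfrac12\diam A.
\]
The same identity for $B$ shows that every $z\in B$ lies within $\frac12\diam B$
of $m_B$. Taking $z=m_B$ above therefore gives $d_H(m_A,m_B)\le\Delta/2$, where
$\Delta=\diam B-\diam A$. If $\Delta=0$ then $z_A=z_B$, and otherwise
$d_H(z_A,z_B)\le\lfloor\Delta/2+1\rfloor\le\Delta$. By~\eqref{eq:compare},
$\rho(z_A,z_B)\le\omega(B)-\omega(A)$.

Now fix a vertex $o$ and choose $\sigma\in(0,1)$ uniformly. Set $\cen(A)=z_A$ if
$\omega(A)<\sigma$, and $\cen(A)=o$ otherwise. If $\sigma>\omega(B)$, the last
estimate applies. If $\sigma\le\omega(A)$, then $\cen(A)=\cen(B)$. The remaining
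case has probability $\omega(B)-\omega(A)$, and $\rho\le1$.
\end{proof}

Write $h(\mu)=\min_{z\in V_H}\|z-\mu\|$ for the distance from $\mu\in\cP$ to the
vertices. It is essential that the constant in the next lemma does not depend
on~$D$.

\begin{lemma}[Rounding]\label{lem:round}
There is a random map $\rnd:\cP\to V_H$ that fixes every vertex and satisfies,
with $K=4800$,
\[
\E\,\rho\big(\rnd(\mu),\rnd(\nu)\big)\le
K\,\|\mu-\nu\|\,\big(h(\mu)+\|\mu-\nu\|\big)\qquad(\mu,\nu\in\cP).
\]
\end{lemma}

\begin{proof}
Choose $\tau\in[1,2]$ uniformly and independently of $\cen$, and define
\[
A_\mu=\{z\in V_H:\|z-\mu\|\le\tau h(\mu)\},\qquad \rnd(\mu)=\cen(A_\mu).
\]
The set $A_\mu$ is nonempty, and $A_x=\{x\}$ for a vertex $x$.

Fix $\mu,\nu$ and put $h=h(\mu)$ and $\delta=\|\mu-\nu\|$. For $s\in\R$ let
$B_s=\{z\in V_H:\|z-\mu\|\le s\}$ and $\Phi(s)=\omega(B_s)$. The function $\Phi$
is nonnegative and nondecreasing. Two points of $B_s$ have $\rho$-distance at
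most $4s^2$, so $\Phi(s)\le8s^2$ by~\eqref{eq:compare}. Since
$|h(\nu)-h|\le\delta$ and $\tau\le2$, both $A_\mu$ and $A_\nu$ contain
$B_{\tau h-3\delta}$ and are contained in $B_{\tau h+3\delta}$. Comparing each of
them with the latter set by Lemma~\ref{lem:center}, we get
\[
\E\,\rho\big(\rnd(\mu),\rnd(\nu)\big)\le
4\int_1^2\big(\Phi(\tau h+3\delta)-\Phi(\tau h-3\delta)\big)\,d\tau.
\]
If $h\le\delta$, the integral is at most $\Phi(5\delta)\le200\delta^2$. If
$h>\delta$, it equals
\[
\frac1h\Big(\int_{2h-3\delta}^{2h+3\delta}\Phi(s)\,ds
-\int_{h-3\delta}^{h+3\delta}\Phi(s)\,ds\Big)
\le\frac{6\delta}h\,\Phi(5h)\le1200\,\delta h.\qedhere
\]
\end{proof}

\section{Expanders with respect to graphs of large girth}

Fix the universal constants
\[
K=4800,\qquad\Gamma=275(2K+1),\qquad t=4\Gamma^2,\qquad D=11^{2t},\qquad
\kappa=3D.
\]
Given $H$ and $R$ as in Theorem~\ref{thm:girth}, put $L=R/\kappa^3$, so that
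Section~\ref{sec:round} applies. In this section $\En_s(f)$ stands for
$\En_s(f;\rho)$, with $\rho$ as in~\eqref{eq:rho}.

\subsection{Taking a power}

\begin{lemma}\label{lem:power}
Let $G$ be an $11$-regular multigraph on $V$. If every $g:V\to V_H$ satisfies
$\En_\infty(g)\le\Gamma\En_2(g)$, then every $f:V\to V_H$ satisfies
$\En_\infty(f)\le2K\En_{2t}(f)$.
\end{lemma}

\begin{proof}
For $0\le s<t$, let $\mu^s_v\in\cP$ be the law of $f(X_s)$ given $X_0=v$. The
transition matrix of $G$ is symmetric, so
$\E\,\rho(\mu^s_{X_0},\mu^s_{X_0})=\En_{2s}(f)$ and
$\E\,\rho(\mu^s_{X_0},\mu^s_{X_2})=\En_{2s+2}(f)$. By~\eqref{eq:norm},
\[
\E\|\mu^s_{X_0}-\mu^s_{X_2}\|^2=\En_{2s+2}(f)-\En_{2s}(f),\qquad
\E\|f(X_s)-\mu^s_{X_0}\|^2=\tfrac12\En_{2s}(f).
\]
Put $Q=\En_{2t}(f)$. The $t$ differences in the first identity are nonnegative
and sum to $Q$. Hence there is $s<t$ for which, writing $\mu_v=\mu_v^s$,
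\[
\E\|\mu_{X_0}-\mu_{X_2}\|^2\le\frac Qt,\qquad
\E\,h(\mu_{X_0})^2\le\E\|f(X_s)-\mu_{X_0}\|^2\le\frac Q2.
\]
Define the random map $g(v)=\rnd(\mu_v)$, with $\rnd$ independent of the walk.
Lemma~\ref{lem:round} and the Cauchy--Schwarz inequality give
\[
\E\,\En_2(g)\le K\Big(\frac Q{\sqrt t}+\frac Qt\Big)\le\frac{KQ}\Gamma.
\]
A vertex $x$ has $\rnd(x)=x$ and $h(x)=0$, so Lemma~\ref{lem:round} also gives
$\E\,\rho(f(X_s),g(X_0))\le KQ/2$. Both $X_0$ and $X_s$ are uniform on $V$. The
triangle inequality, applied to two independent walks, now yields
\[
\En_\infty(f)\le\E\,\En_\infty(g)+KQ\le\Gamma\,\E\,\En_2(g)+KQ\le2KQ.\qedhere
\]
\end{proof}

\subsection{Reducing the degree}
Identify the set of words $W=[11]^{2t}$ with $(\mathbb Z/11^t\mathbb Z)^2$. Let
$\beta_1,\dots,\beta_8$ be the four permutations sending $(x,y)$ to $(x+2y,y)$,
$(x+2y+1,y)$, $(x,y+2x)$ and $(x,y+2x+1)$, together with their inverses. They
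define the Margulis--Gabber--Galil graph, whose second adjacency eigenvalue is at
most $5\sqrt2$~\cite[Theorem~8.2]{HLW}. Since $1-5\sqrt2/8>1/9$, every Hilbert
space-valued map $\xi$ on $W$ satisfies
\begin{equation}\label{eq:gap}
\E\|\xi(w)-\xi(w')\|^2\le9\,\E\|\xi(w)-\xi(\beta_iw)\|^2,
\end{equation}
where $w,w'\in W$ and $i\in[8]$ are independent and uniform.

Each $G_j$ is given by a list $\pi_1,\dots,\pi_{11}$ of permutations of its
vertex set $V_j$. The list is closed under inversion and contains the identity,
and the neighbors of $v$ are $\pi_1v,\dots,\pi_{11}v$. Let $G_0$ have one vertex.
Given $G_j$, let $\pi_w$ be the product of its permutations along the word
$w\in W$. Then $G_{j+1}$ has vertex set $V_j\times W$, and its permutations are
\[
\text{the identity},\qquad(v,w)\mapsto(v,\beta_iw)\quad(i\in[8]),\qquad
(v,w)\mapsto(\pi_w^{\pm1}v,w).
\]
Thus $|V_j|=D^j$. Each entry of the tables for $G_{j+1}$ is computed from those
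for $G_j$ in $O(1)$ steps, so $G_j$ is computable in time $O(D^j)$. The identity
permutation ensures that $\En_1\le11\En_2$ on every $G_j$.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
We show by induction that $\En_\infty\le\Gamma\En_2$ for all maps $V_j\to V_H$.
This is trivial for $j=0$. Assume it for $j$, and let $F:V_j\times W\to V_H$.
With $v,w,w',i$ independent and uniform, put
\[
a=\E\,\rho\big(F(v,w),F(v,w')\big),\quad
b=\E\,\rho\big(F(v,w),F(v,\beta_iw)\big),\quad
c=\E\,\rho\big(F(v,w),F(\pi_wv,w)\big).
\]
Then $11\En_1(F)=8b+2c$. For each $v$ the map $F(v,\cdot)$ takes at most $D$
values, so Lemma~\ref{lem:local} and~\eqref{eq:gap} give $a\le9b$. Hence
$2a+c\le25\En_1(F)\le275\En_2(F)$.

Choose $w_0\in W$ such that $f=F(\cdot,w_0)$ satisfies
$\E\,\rho(F(v,w),f(v))\le a$. The pair $(\pi_wv,w)$ is uniform, and $\pi_wv$ is
the end of a random walk of length $2t$ from $v$ in $G_j$. By the triangle
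inequality, $\En_{2t}(f)\le2a+c$ and $\En_\infty(F)\le2a+\En_\infty(f)$.
Lemma~\ref{lem:power} completes the induction:
\[
\En_\infty(F)\le2a+2K(2a+c)\le275(2K+1)\En_2(F)=\Gamma\En_2(F).
\]

Finally, $\En_2\le2\En_1$, and~\eqref{eq:compare} gives
$L\rho\le\min\{d_H,R\}\le2\kappa^3L\rho$. So the theorem holds with
$C=4\kappa^3\Gamma$.
\end{proof}

\section{Average distance in random regular graphs}

Put $\ell=\frac15\log_dN$, and call a cycle \emph{short} if its length is at most
$\ell$. Let $\cF_{N,d}$ consist of the connected graphs in $\mathcal G_{N,d}$
that have diameter at most $10\ell$ and whose short cycles are pairwise
edge-disjoint.

\begin{lemma}\label{lem:typical}
For each $d\ge3$ we have $|\cF_{N,d}|/|\mathcal G_{N,d}|\to1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We use three classical facts, valid for fixed $d\ge3$.
\begin{enumerate}
\item A uniformly random pairing of $dN$ half-edges, $d$ at each vertex of $[N]$,
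gives a simple graph with probability bounded away from $0$. Conditioned on this,
the graph is uniform among labeled $d$-regular graphs~\cite{Bol80}.
\item Almost all labeled $d$-regular graphs are connected and have diameter
$(1+o(1))\log_{d-1}N$~\cite{BF}.
\item $N!\,|\mathcal G_{N,d}|$ is asymptotic to the number of labeled $d$-regular
graphs~\cite{Bol82}.
\end{enumerate}
An isomorphism class has at most $N!$ labelings, so by (3) it suffices to treat
labeled graphs. The diameter bound follows from (2), because
$\log d/\log(d-1)\le\log_23<2$.

If two short cycles share an edge, their union contains three internally disjoint
paths with the same ends. Such a graph has $e\le2\ell$ edges and $e-1$ vertices,
and there are at most $(2\ell)^3$ isomorphism types. For large $N$, the expected
number of copies of each type in a random pairing is at most
\[
N^{e-1}d^{2e}\Big(\frac2{dN}\Big)^e=\frac{(2d)^e}N\le\frac{d^{4\ell}}N=N^{-1/5}.
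\]
A union bound and (1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\in\cF_{N,d}$. Form $H'$ by deleting a uniformly random edge from each
short cycle. Then $\girth(H')>\ell$. The short cycles are edge-disjoint, so the
ends of a deleted edge are still joined by the rest of its cycle, and $H'$ is
connected. An edge of a short cycle of length $r$ is deleted with probability
$1/r$, so its ends have expected distance at most $2$ in $H'$. Summing along
shortest paths, and using $d_H\le d_{H'}$ and $\diam H\le10\ell$, we get
\begin{equation}\label{eq:karp}
\E\,d_{H'}\le2d_H\qquad\text{and}\qquad d_H\le10\min\{d_{H'},\ell\}.
\end{equation}
Apply Theorem~\ref{thm:girth} to $H'$ with $R=\ell$ and take expectations. Every
$f:V_j\to V_H$ then satisfies
\begin{equation}\label{eq:poincare}
\tfrac12\En_1(f;d_H)\le\En_\infty(f;d_H)\le20C\,\En_1(f;d_H).
\end{equation}

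Given $n$, the algorithm builds $G_j$ for the least $j$ with $D^j\ge n$, so that
$n\le|V_j|\le Dn$. It numbers the vertices and reduces the numbers modulo $n$.
This gives a map $\iota:V_j\to[n]$ whose fibers have size within a factor $2$ of
$|V_j|/n$. It outputs $\{\iota(v),\iota(\pi_iv)\}$ for every
$(v,i)\in V_j\times[11]$ with $\iota(v)\ne\iota(\pi_iv)$. This takes time $O(n)$.
The graph $G_j$ is connected, by Theorem~\ref{thm:girth} with $H$ a single edge,
so the number $m$ of pairs satisfies $n-1\le m\le11Dn$. For $f(v)=x_{\iota(v)}$
we therefore have
\[
\En_1(f;d_H)\asymp\frac1m\sum_{s=1}^md_H(x_{a_s},x_{b_s}),\qquad
\En_\infty(f;d_H)\asymp\frac1{n^2}\sum_{i,i'\in[n]}d_H(x_i,x_{i'}),
\]
and~\eqref{eq:poincare} proves the theorem.
\end{proof}

\begin{remark}
Part~2 of~\cite{EMN} also treats the metrics $\varrho=\varphi\circ d_H$, with
$\varphi$ concave, nondecreasing and $\varphi(0)=0$, and all their powers. The
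graphs $G_j$ handle these too. For $R>0$ and $R'=\min\{R,\ell\}$,
\eqref{eq:karp} gives $\min\{d_H,R\}\le10\min\{d_{H'},R'\}$ and
$\E\min\{d_{H'},R'\}\le2\min\{d_H,R\}$. So~\eqref{eq:poincare} holds for every
truncation of $d_H$. It then holds for $\varrho$, which is a nonnegative
combination of truncations. This covers the powers $p\le1$.

For $p>1$, choose $o$ so that $u(v)=\varrho(f(v),o)$ has mean at most
$\En_\infty(f;\varrho)$. The $G_j$ have edge expansion bounded below (take $H$ to
be an edge in Theorem~\ref{thm:girth}), so Matou\v sek's inequality~\cite{Mat}
gives $\|u-\E u\|_p\le C_p\|u(X_0)-u(X_1)\|_p$ with $C_p$ depending only on $p$.
For independent uniform $v,v'$ it follows that
\[
\|\varrho(f(v),f(v'))\|_p\le2\|u\|_p\le2(C_p+20C)\|\varrho(f(X_0),f(X_1))\|_p.
\]
This last step is an instance of the extrapolation principle of~\cite{ADTT2}.
\end{remark}

\section{Proof of Theorem~\ref{thm:lower}}

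As in~\cite{EMN}, an adversary gives longer answers at points that have been
queried often, and then exhibits two metrics consistent with its answers. Our
change is to use a Lipschitz envelope of the degree levels. This makes the
answers automatically consistent, and it replaces the linear program
of~\cite{EMN} by an explicit metric.

\subsection{The adversary}
Let $m=o(n^{1+1/k})$ be the number of queries. Choose integers $q=q(n)\ge2$ with
$m=o(nq)$ and $q^k=o(n)$. The adversary maintains a multigraph on $[n]$ with one
weighted edge per query. Let $\dd$ be its path distance, which may be infinite,
and put
\[
\lambda(x)=\big|\{a\in[k-1]:\deg(x)\ge q^a\}\big|,\qquad
\eta(x)=\max_{y\in[n]}\big(\lambda(y)-\dd(x,y)\big).
\]
Then $0\le\lambda\le\eta\le k-1$ and $\eta(x)\le\eta(y)+\dd(x,y)$, and $\eta$
never decreases over time. On query $\{x,y\}$ the adversary adds an edge $xy$ of
integer length $\max\{\eta(x),\eta(y)\}+1$, and answers with the resulting value
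of $\dd(x,y)$. Thus every pair $\{u,v\}$ satisfies, from the time it is queried,
\begin{equation}\label{eq:inv}
\dd(u,v)\le\max\{\eta(u),\eta(v)\}+1\le k.
\end{equation}
A new edge $xy$ cannot shorten such a distance. Indeed, in terms of the values
before the insertion, a path from $u$ to $v$ that crosses from $x$ to $y$ has
length at least $\dd(u,x)+\eta(x)+1\ge\eta(u)+1$, and likewise at least
$\eta(v)+1$. So the final $\dd$ agrees with all the answers. From now on
$\dd,\lambda,\eta$ have their final values.

An edge at $x$ of length at most $a\le k-1$ was inserted while $\deg(x)<q^a$, so
there are at most $q^a$ such edges. There are $2^r$ sequences of positive
integers with sum at most $r$. Counting paths by their sequences of edge lengths,
we see that the closed $\dd$-balls satisfy
\begin{equation}\label{eq:ball}
|B(x,r)|\le(2q)^r\qquad\text{if }r\in\{0,\dots,k-1\},\text{ or if }r=k
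\text{ and }\deg(x)\le q^k.
\end{equation}

\subsection{The two metrics}
The metric $\overline d=\min\{\dd,k+1\}$ agrees with the answers. At most
$2m/q=o(n)$ points have degree above $q^k$, and $(2q)^k=o(n)$.
By~\eqref{eq:ball}, the average of $\overline d$ is $k+1-o(1)$.

For the second metric, note that a point with $\eta\ge1$ lies in
$B(y,\lambda(y)-1)$ for some $y$ with $\lambda(y)\ge1$. By~\eqref{eq:ball} this
ball has at most $2^k\deg(y)/q$ points. So $\eta$ vanishes at all but
$2^{k+1}m/q=o(n)$ points. Call a pair \emph{blocked} if it can be written as
$\{y,v\}$, where $\{u,v\}$ is a query and $\dd(u,y)\le k-1$. There are at most
$2m(2q)^{k-1}=o(n^2)$ blocked pairs. Add an edge of length $\frac12$ between
every unblocked pair of distinct points at which $\eta$ vanishes, and let
$\underline d$ be the new path metric truncated at $k+1$. Its average is
$\frac12+o(1)$.

We check that $\underline d$ also agrees with the answers. Let $\{u,v\}$ be a
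query with $\eta(u)\ge\eta(v)$, and suppose that some path from $u$ to $v$ is
shorter than $\dd(u,v)\le\eta(u)+1$. It must use a new edge. If its first new
edge starts at $y$, then $\eta(y)=0$, so the part of the path before $y$ has
length at least $\dd(u,y)\ge\eta(u)$. The rest has length less than $1$, and is
therefore the single new edge $\{y,v\}$. Also $\dd(u,y)=\eta(u)\le k-1$, since
$\dd$ is integer-valued. So $\{y,v\}$ is blocked, a contradiction.

The algorithm gives the same output on $\overline d$ and on $\underline d$. Hence
$k+1-o(1)\le\alpha(\frac12+o(1))$, and letting $n\to\infty$ gives
$\alpha\ge2(k+1)$.\qed

\end{document}
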